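\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title[Quantum layers of arbitrary width]{The discrete spectrum of quantum layers of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a quantum particle be confined to a domain in $\R^3$ whose boundary consists of two hard walls at distance at least $2a$ from each other. We first prove that the bottom of the Dirichlet spectrum is at most $\pi^2/4a^2$, with equality exactly for the slabs and spherical shells of width $2a$. Nothing is assumed about the smoothness, curvature, topology or size of the walls. We deduce that the $a$-neighborhood of a non-planar, asymptotically flat surface has discrete spectrum for {\it every} $a$ for which it does not overlap itself near infinity. Hua, Lu and Wang recently proved this for $a$ less than the smallest radius of curvature. Finally, we show that if there are only finitely many bound states, then every end of the surface has the area growth of a plane.
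\end{abstract}

\maketitle

\section{Introduction}
In a thin semiconductor film, an electron moves freely along the film and is confined across it. The simplest model, the {\it quantum layer}, treats the two faces of the film as hard walls. It predicts an effect with no classical counterpart: bending the film can trap the electron.

Let $p:\Sigma\to\R^3$ be an embedded surface. The customary assumptions are these.

\subsection{Hypotheses}\label{hyp}
\begin{enumerate}
\item $\Sigma$ is connected, oriented and of class $\mathcal C^2$;
\item $\Sigma$ is complete and non-compact;
\item $\Sigma$ is not a plane;
\item the second fundamental form $B$ of $\Sigma$ tends to zero at infinity.
\end{enumerate}

Write $\vec N$ for the unit normal and $\tilde p(x,t)=p(x)+t\vec N_x$. Suppose that
\begin{equation}\label{adm}
aB_\infty<1,\qquad B_\infty:=\sup_\Sigma\|B\|,
\end{equation}
where $\|B\|$ is the operator norm. Then $\tilde p$ immerses $\Sigma\times(-a,a)$, and this manifold with the pulled-back metric is the quantum layer of width $2a$. The Hamiltonian is the Dirichlet Laplacian, that is, the Friedrichs extension of $-\Delta$ from $\mathcal C_0^\infty$. We denote the bottom of its spectrum by $\sigma_0$, and the bottom of its essential spectrum by $\sigma_{ess}$. A {\it bound state} is an eigenfunction with eigenvalue below $\sigma_{ess}$. For the layers just described $\sigma_{ess}=\pi^2/4a^2$, so the basic problem is the following.
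\begin{quote}
Does every curved layer satisfy $\sigma_0<\pi^2/4a^2$?
\end{quote}

Let $\kappa$ be the Gauss curvature of $\Sigma$. Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{dek} and Carron, Exner and Krej\v{c}i\v{r}\'{\i}k \cite{cek} gave a positive answer in several cases, notably when $\kappa\in L^1$ and $\int_\Sigma\kappa\le0$. Further cases were settled in \cite{lr}.

\begin{theorem}[Lu and Rowlett]
Assume Hypotheses \ref{hyp}. The layer has a bound state if $\Sigma$ is parabolic or weakly $\kappa$-parabolic and $a$ is small enough. It also has one if $\kappa$ is non-negative and integrable and \eqref{adm} holds.
\end{theorem}

Lu and Rowlett conjectured that for integrable $\kappa$ it suffices to take $a$ small in terms of $B_\infty$. More than this was recently proved in \cite{hlw}, in every codimension. We quote the case of $\R^3$.

\begin{theorem}[Hua, Lu and Wang]\label{th:hlw}
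Let $\Sigma$ be an immersed surface satisfying (1)--(3) of Hypotheses \ref{hyp}, and assume \eqref{adm}. Then $\sigma_0<\pi^2/4a^2$. If (4) also holds, there is a bound state. In that case there are infinitely many if the total Gauss curvature is $-\infty$, or is finite and either positive or not in $4\pi\mathbb Z$.
\end{theorem}

All these results use test functions written in the coordinates $(x,t)$, and so they depend on \eqref{adm}. However, the region
\[
\Omega_a=\{y\in\R^3:\dist(y,p(\Sigma))<a\}
\]
makes sense for every $a$, and for surfaces with edges, corners or unbounded curvature. It agrees with the quantum layer when \eqref{adm} holds, $p$ is proper and $\tilde p$ is injective.

\begin{question}
{\it Does bending still lower the spectrum when $a$ exceeds the radius of curvature, or when the curvature is not even defined?}
\end{question}

Our first theorem shows that only the distance between the two walls matters. A {\it slab} of width $2a$ is the region between two parallel planes at distance $2a$. A {\it spherical shell} of width $2a$ is a set $\{r<|y-y_0|<r+2a\}$ with $r\ge0$.

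\begin{theorem}\label{main1}
Let $\Omega\subset\R^3$ be a connected open set whose boundary is the union of two non-empty sets $\pa_-$ and $\pa_+$ with $\dist(\pa_-,\pa_+)\ge2a>0$. Then
\begin{equation}\label{sharp}
\sigma_0(\Omega)\le\frac{\pi^2}{4a^2}.
\end{equation}
Equality holds if and only if $\Omega$ is a slab or a spherical shell of width $2a$.
\end{theorem}

We prove this for a class of flat manifolds which also contains the immersed layers, so the inequality in Theorem \ref{th:hlw} is a special case. Bound states come from the description of the equality case. To locate the essential spectrum we use a condition which only concerns infinity:
\begin{equation}\label{inf}
\begin{gathered}
p\text{ is proper, and there is a compact }K\subset\Sigma\text{ such that}\\
\tilde p\text{ is injective on }(\Sigma\setminus K)\times(-a,a).
\end{gathered}
\end{equation}

\begin{theorem}\label{main2}
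Let $a>0$ be arbitrary.
\begin{enumerate}
\item Let $\Sigma\subset\R^3$ be a connected, non-compact, properly embedded topological surface which is not a plane. If each of its two sides contains an open ball of radius $a$, then $\sigma_0(\Omega_a)<\pi^2/4a^2$.
\item If $\Sigma$ satisfies Hypotheses \ref{hyp} and \eqref{inf}, then $\Omega_a$ has a bound state.
\end{enumerate}
\end{theorem}

For instance, every non-trivial compactly supported modification of a plane binds at every width. Neither the condition on the balls nor \eqref{inf} can be dropped; see \S\ref{disc}.

Our last theorem concerns the number $\mathcal N$ of states below the threshold, defined as the dimension of the spectral subspace for $[0,\pi^2/4a^2)$. It is an analogue of Fischer-Colbrie's theorem \cite{fc} that minimal surfaces of finite index have finite total curvature. Let $B(R)$ be the geodesic ball of $\Sigma$ about a fixed point.

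\begin{theorem}\label{main3}
Assume that $\mathcal N<\infty$.
\begin{enumerate}
\item Let $\Omega$ be as in Theorem \ref{main1}. Then $\Omega$ contains a complete, smooth, embedded surface with finitely many components and square integrable second fundamental form, which meets every curve of finite length in $\Omega$ running from $\pa_-$ to $\pa_+$.
\item Let $\Sigma$ satisfy Hypotheses \ref{hyp}, and let $\Omega$ be either the quantum layer under \eqref{adm}, or $\Omega_a$ under \eqref{inf}. Then $\Sigma$ has finitely many ends $E_1,\dots,E_s$, and
\[
\lambda_i:=\lim_{R\to\infty}\frac{\Area(E_i\cap B(R))}{\pi R^2}=1\qquad(1\le i\le s).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
No assumption on $\kappa$ is made in (2). When $\kappa$ is integrable and $\Sigma$ has genus $g$, Hartman's formula $\int_\Sigma\kappa=2\pi(\chi(\Sigma)-\sum\lambda_i)$ (see \cite{hartman} and \cite[\S1]{lr}) shows that there are infinitely many bound states unless
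\[
\int_\Sigma\kappa\,d\Sigma=4\pi(1-g-s).
\]
For embedded surfaces, the lattice in Theorem \ref{th:hlw} is thus reduced to a single value, fixed by the topology.
\end{rem}

We do not construct test functions. Instead we use a positive solution $u$ of a Schr\"odinger equation on $\Omega$ to find a new surface between the walls, which minimizes the area weighted by $u^2$ minus a volume term. Its stability forces it to be almost umbilic.

Such surfaces are the warped $\mu$-bubbles of Gromov \cite{gromov} and Chodosh and Li \cite{cl}. The exponent $2$ is the borderline one in the spectral Bonnet--Myers theorem of Antonelli and Xu \cite{ax}. The closest width estimates are those of Hirsch, Kazaras, Khuri and Zhang \cite{hkkz} and Chai and Sun \cite{cs}. In particular, \cite[Theorem 1.1]{cs} gives \eqref{sharp} when $\overline\Omega$ is smooth and diffeomorphic to $T^2\times[-1,1]$. The device of forcing a minimizer through a chosen place by a small perturbation is taken from Liu \cite{liu}, Zhu \cite{zhu}, and Antonelli, Pozzetta and Xu \cite{apx}. Like \cite{hlw}, we rely on work of B\'erard and Castillon \cite{bc}. The main difficulty here is that the walls are rough, non-compact and at exactly the critical distance, so that they provide no barriers. It is overcome in Lemmas \ref{pos} and \ref{lemh}.

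In \S\ref{s2} we introduce flat bands and collect the variational facts we need. The separating surface is constructed in \S\ref{s3}. Theorems \ref{main1} and \ref{main2} are proved in \S\ref{s4}. In \S\ref{s5} we prove Theorem \ref{main3} and discuss the hypotheses.

\section{Flat bands and variational principles}\label{s2}

\begin{definition}
A {\it flat band of width $2a$} is a connected Riemannian $3$-manifold $\Omega$ without boundary, together with a local isometry $X:\Omega\to\R^3$ and a $1$-Lipschitz function $\tau:\Omega\to(-a,a)$, such that
\begin{enumerate}
\item[(B1)] $\tau$ maps some bounded subset of $\Omega$ onto $(-a,a)$;
\item[(B2)] every bounded subset on which $\sup|\tau|<a$ is relatively compact.
\end{enumerate}
\end{definition}

Here ``bounded'' and ``Lipschitz'' refer to the Riemannian distance $d$, whose balls we denote by $B_x(r)$. By (B2), a unit speed geodesic which starts at a zero of $\tau$ is defined for all times $|t|<a$.

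\begin{lemma}\label{ex}
The following are flat bands of width $2a$: every domain as in Theorem \ref{main1}, and the quantum layer over every connected, complete, oriented, immersed $\mathcal C^2$ surface satisfying \eqref{adm}.
\end{lemma}

{\bf Proof.} For a domain, let $X$ be the inclusion, and put
\[
\tau=a\,\frac{d_--d_+}{d_-+d_+},\qquad d_\pm=\dist(\cdot,\pa_\pm).
\]
Since $d_-+d_+\ge2a$, we have
\[
|\n\tau|\le\frac{2a}{d_-+d_+}\le1\ \text{ a.e.},\qquad
a-|\tau|=\frac{2a\min(d_-,d_+)}{d_-+d_+}\le\dist(\cdot,\pa\Omega).
\]
The second inequality gives (B2). Choose $x_\pm\in\Omega$ with $d_\pm(x_\pm)<a$. A boundary point nearest to $x_\pm$ lies in $\pa_\pm$, and $\tau\to\pm a$ along the segment leading to it. These two segments and a path from $x_-$ to $x_+$ give (B1).

For a layer, the $\mathcal C^1$ local diffeomorphism $X=\tilde p$ defines a smooth flat structure, and we take $\tau=t$. By \eqref{adm} the metric is uniformly equivalent to $ds_\Sigma^2+dt^2$, so (B1) and (B2) hold. \qed

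\medskip
The estimate in the next lemma is the usual one from \cite{dek,cek,lr}.

\begin{lemma}\label{ess}
Let $\Sigma$ satisfy Hypotheses \ref{hyp}, and let $\Omega$ be either the quantum layer under \eqref{adm}, or $\Omega_a$ under \eqref{inf}. For a suitable compact $K\subset\Sigma$, the set $\Omega_\infty=(\Sigma\setminus K)\times(-a,a)$ is identified with an open subset of $\Omega$, outside which $X$ is bounded. Moreover, $\Omega$ is a flat band with $\tau=t$ on $\Omega_\infty$, and $\sigma_{ess}\ge\pi^2/4a^2$.
\end{lemma}

{\bf Proof.} For the quantum layer, only the last assertion needs proof. For $\Omega_a$, let $\tau$ be the signed distance to $\Sigma$; it satisfies (B2). Choose a compact $K_0$ off which $\tilde p$ is injective and $a\|B\|<1/2$. Let $K$ consist of the points of $\Sigma$ within Euclidean distance $2a$ of $K_0$. Every $y\in\Omega_a$ equals $\tilde p(x',\tau(y))$, where $x'$ is a nearest point of $\Sigma$. If also $y=\tilde p(x,t)$ with $x\notin K$ and $|t|<a$, then $x'\notin K_0$, and hence $t=\tau(y)$. This proves (B1) and the assertions about $\Omega_\infty$.

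Given $\eps\in(0,1)$, enlarge $K$ so that $a\|B\|\le\eps$ off $K$. The density of $d\Omega$ with respect to $d\Sigma\,dt$ then lies between $(1-\eps)^2$ and $(1+\eps)^2$ on $\Omega_\infty$. The Poincar\'e inequality in $t$ gives
\[
\int_\Omega|\n f|^2\ge\frac{(1-\eps)^2}{(1+\eps)^2}\,\frac{\pi^2}{4a^2}\int_\Omega f^2,\qquad f\in\mathcal C_0^\infty(\Omega_\infty).
\]
By Persson's variational principle (cf.\ \cite[\S2]{lr}), the constant on the right is a lower bound for $\sigma_{ess}$. Now let $\eps\to0$. \qed

\medskip
By scaling, {\it we assume in all remaining proofs that $a=\pi/2$}, so that the threshold is $1$. On a flat band put
\[
Q(f,f)=\int_\Omega\left(|\n f|^2-f^2\right).
\]
By the min-max principle, $\mathcal N$ is the supremum of the dimensions of the subspaces of $\mathcal C_0^\infty(\Omega)$ on which $Q$ is negative definite.

We recall that if $q$ is a smooth function on a connected non-compact manifold and $-\Delta-q\ge0$ on $\mathcal C_0^\infty$, then $-\Delta u=qu$ has a smooth positive solution \cite[Theorem 1]{fcs}. The proof, by exhaustion and the Harnack inequality, does not use completeness.

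\begin{lemma}\label{pos}
Let $\Omega$ be a flat band.
\begin{enumerate}
\item If $\mathcal N<\infty$, there is a non-negative $P_0\in\mathcal C_0^\infty(\Omega)$ such that $-\Delta-1+P_0\ge0$. If $\sigma_0\ge1$, one can take $P_0=0$.
\item Given such a $P_0$, let $P\in\mathcal C_0^\infty(\Omega)$ satisfy $P\ge P_0$ and $P\not\equiv P_0$, and let $\eps>0$. Then there are smooth functions $u$ and $W$ with
\begin{equation}\label{equ}
-\Delta u=(1+W-P)u,\qquad u>0,\qquad 0<W\le\eps.
\end{equation}
\end{enumerate}
\end{lemma}

{\bf Proof.} (1) There is a compact $L\subset\Omega$ such that $Q\ge0$ on $\mathcal C_0^\infty(\Omega\setminus L)$. Otherwise we could find infinitely many functions with disjoint supports and $Q<0$. Take $\beta\in\mathcal C_0^\infty(\Omega)$ equal to $\pi/2$ near $L$. Then
\[
Q(f,f)=Q(f\sin\beta,f\sin\beta)+Q(f\cos\beta,f\cos\beta)-\int_\Omega|\n\beta|^2f^2,
\]
so $P_0=\sin^2\beta+|\n\beta|^2$ works. The second assertion is clear.

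(2) Let $u_0>0$ solve $-\Delta u_0=(1-P_0)u_0$. For $f\in\mathcal C_0^\infty(\Omega)$,
\[
Q(f,f)+\int_\Omega Pf^2=\int_\Omega u_0^2\,|\n(f/u_0)|^2+\int_\Omega(P-P_0)f^2.
\]
Let $(\beta_i)_{i\ge1}$ be a smooth, locally finite partition of unity with compact supports. Apply the Poincar\'e inequality to $f/u_0$ on a smooth, connected, compact domain containing the supports of $\beta_i$ and $P$. It shows that the right side is at least $c_i\int\beta_if^2$, for some $c_i\in(0,\eps]$ independent of $f$. Put $W=\sum_i2^{-i}c_i\beta_i$. Then $-\Delta-(1+W-P)\ge0$, and $u$ exists. \qed

\section{Separating surfaces}\label{s3}

In this section $\Omega$ is a flat band, $0<\eps\le1/3$, $0\le P\in\mathcal C_0^\infty(\Omega)$, and $u,W$ satisfy \eqref{equ}. For a smooth function $h$, a set $U$ of locally finite perimeter, and an open set $G\Subset\Omega$, let
\[
\mathcal A(U;G)=\int_{\pa^*U\cap G}u^2-\int_{U\cap G}hu^2,
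\]
where $\pa^*U$ is the reduced boundary.

\begin{definition}
The set $U$ is a {\it minimizer} if $\mathcal A(U;G)\le\mathcal A(U';G)$ whenever $U\triangle U'\Subset G\Subset\Omega$.
\end{definition}

We need some standard facts from geometric measure theory. Minimizers exist: one minimizes $\mathcal A$ among the subsets of each member of a compact exhaustion, and takes a limit in $L^1_{loc}$ as in \cite[Lemma 9.1]{giusti}. The local perimeter bounds needed for this come from comparing $U$ with $U\setminus B_x(r)$, which gives $\Per(U;B_x(r))\le Cr^2$. Since $u^2$ varies by a factor $1+O(r)$ on $B_x(r)$, it follows that
\begin{equation}\label{almost}
\Per(U;B_x(r))\le\Per(U';B_x(r))+Cr^3\quad\text{if }U\triangle U'\Subset B_x(r),\ r\le r_0.
\end{equation}
Locally, $C$ and $r_0$ depend only on bounds for $|h|$ and $|\n\log u|$. In dimension three, sets satisfying \eqref{almost} have the following properties, for some fixed $\gamma\in(0,1)$ (see \cite{tam}, and also \cite[Part III]{maggi}).
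\begin{enumerate}
\item[(R1)] After a change on a null set, $U$ is open and lies on one side of its boundary, which is an embedded $\mathcal C^{1,\gamma}$ surface.
\item[(R2)] A sequence $U_k$ with locally uniform constants has a subsequence converging in $L^1_{loc}$ to a set $U$ of the same kind. The boundaries converge locally in the Hausdorff sense, and near each point of $\pa U$ they are graphs with uniformly bounded $\mathcal C^{1,\gamma}$ norms.
\end{enumerate}

Let $U$ be a minimizer and $S=\pa U$. Let $\nu$ be the outer normal of $S$, $A$ its second fundamental form, $\mathring A$ the trace-free part of $A$, and $H=\operatorname{div}_S\nu$. The first variation gives
\begin{equation}\label{first}
H+2v_\nu=h,\qquad v:=\log u,
\end{equation}
so $S$ is smooth by Schauder theory. So far $S$ could be empty or could run into the walls. The next two lemmas prevent this.

Call a ball {\it small} if it is relatively compact in $\Omega$, is mapped isometrically by $X$ onto a Euclidean ball, and $\sup u^2\le2\inf u^2$ on it.

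\begin{lemma}\label{trap}
Let $U$ be a minimizer and let $B_x(4r)$ be small. If $h\ge36/r$ on $B_x(4r)$, then $B_x(r)\subset U$. If $h\le-36/r$ there, then $B_x(r)\cap\overline U=\emptyset$.
\end{lemma}

{\bf Proof.} The complement of $U$ is a minimizer for $-h$, so it is enough to treat the first case. Let $V(\rho)$ be the volume of $B_x(\rho)\setminus U$. Comparing $U$ with $U\cup B_x(\rho)$ gives, for almost every $\rho<4r$,
\[
\Per(U;B_x(\rho))+\frac{36}rV(\rho)\le2V'(\rho).
\]
The perimeter of $B_x(\rho)\setminus U$ is $\Per(U;B_x(\rho))+V'(\rho)$. By the isoperimetric inequality it is at least $V(\rho)^{2/3}$. Hence
\[
3V'\ge V^{2/3}+\frac{36}rV.
\]
If $V(r)>0$, the first term gives $V(2r)\ge(r/9)^3$. The second then gives $V(3r)\ge e^{12}(r/9)^3>36\pi r^3$, which exceeds the volume of $B_x(3r)$. So $V(r)=0$, and (R1) completes the proof. \qed

\medskip
The function $-2\tan\tau$ satisfies $|\n h|\le2+h^2/2$. We now use the positive function $W$, however fast it decays, to make $|h|$ as large near the walls as Lemma \ref{trap} requires.

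\begin{lemma}\label{lemh}
There is a smooth function $h$ on $\Omega$ with these properties.
\begin{enumerate}
\item $|\n h|<2+2W+h^2/2$.
\item $|h+2\tan\theta|\le\eps$ for some $\theta:\Omega\to(-\pi/2,\pi/2)$ with $|\theta-\tau|\le2\eps$.
\item For every bounded $L\subset\Omega$ there is $\delta>0$ such that each point of $L$ at which $\pm\tau\ge\pi/2-\delta$ lies in a ball $B_y(r)$, where $B_y(4r)$ is small and $\mp h\ge36/r$ on $B_y(4r)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} We first stretch $\tau$. Let $\zeta:\R\to[0,1]$ be continuous, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-\frac34,\frac34]$. Put $\omega=1+\frac18W\zeta(\tau)$, and let $d_\omega$ be the distance with length element $\omega\,ds$. Define
\[
\vartheta(x)=\inf_{y\in\Omega}\big((1+\eps)|\tau(y)|+d_\omega(x,y)\big),\qquad\theta_1=\operatorname{sgn}(\tau)\,\vartheta.
\]
Then $|\tau|\le\vartheta\le(1+\eps)|\tau|$. The function $\vartheta$ is $1$-Lipschitz for $d_\omega$. So is $\theta_1$, because $\vartheta$ vanishes where $\tau$ does.

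We claim that for every bounded $L$ there is $\delta\in(0,1)$ such that
\begin{equation}\label{gain}
\vartheta\ge|\tau|+2\delta\quad\text{on }L\cap\{|\tau|\ge\tfrac12\}.
\end{equation}
Let $x$ be in this set, and let $c$ be a path of length $\ell$ from $x$ to a point $y$. Then $(1+\eps)|\tau(y)|+\int_c\omega\,ds-|\tau(x)|$ is the sum of the three non-negative numbers
\[
\eps|\tau(y)|,\qquad\ell+|\tau(y)|-|\tau(x)|,\qquad\int_c(\omega-1)\,ds.
\]
If $|\tau(y)|\ge\frac14$, the first is at least $\eps/4$. If $\ell\ge2$, the second is at least $2-\pi/2$. Otherwise $c$ contains an arc of length at least $\frac14$ inside $\{d(\cdot,L)\le2,\ |\tau|\le\frac12\}$. This set is relatively compact by (B2), so $\omega-1=W/8$ has a positive lower bound on it. This proves \eqref{gain}.

Next we truncate $\theta_1$. The closed sets $D_\pm=\{\pm(\theta_1+\tau)\ge\pi\}$ lie in the open sets $\{\pm\theta_1>\pi/2\}$. By \eqref{gain}, $D_\pm$ contains the points of $L$ at which $\pm\tau\ge\pi/2-\delta$. Cover $D_\pm$ by balls $B_{y_i}(r_i)$ such that the balls $B_{y_i}(4r_i)$ are small, lie in $\{\pm\theta_1>\pi/2\}$, and form a locally finite family in $\Omega$. Choose a continuous $\eta_0:\Omega\to(0,\eps]$ with $2\cot\eta_0\ge1+36/r_i$ on each $B_{y_i}(4r_i)$. The function
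\[
\eta(x)=\inf_{y\in\Omega}\big(\eta_0(y)+d(x,y)\big)
\]
is positive, $1$-Lipschitz and at most $\eta_0$. Put
\[
\theta=\max\Big(-\frac\pi2+\eta,\ \min\Big(\theta_1,\frac\pi2-\eta\Big)\Big),\qquad h_0=-2\tan\theta.
\]
Then $|\theta-\tau|\le2\eps$, and $\mp h_0=2\cot\eta\ge1+36/r_i$ on the balls $B_{y_i}(4r_i)$ belonging to $D_\pm$. Also $|\n\theta|\le\omega$ almost everywhere. Where $\omega>1$ we have $|\theta|\le\frac34(1+\eps)\le1$, and so $\sec^2\theta\le4$. Therefore
\[
|\n h_0|\le2\omega\sec^2\theta\le2+\tfrac12h_0^2+W\quad\text{a.e.}
\]

Finally we smooth $h_0$. The right side of the last inequality is continuous. Hence mollification in charts and a partition of unity give a smooth $h$ with
\[
|h-h_0|\le\min\Big(\eps,\frac W{4(1+|h_0|)}\Big),\qquad|\n h|\le2+\tfrac12h_0^2+\tfrac32W.
\]
Since $\frac12h_0^2\le\frac12h^2+|h_0||h-h_0|\le\frac12h^2+\frac14W$, this $h$ satisfies (1)--(3). \qed

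\medskip
We shall use the following case of \cite[Theorem 1.1]{bc}.

\begin{theorem}[B\'erard and Castillon]\label{th:bc}
Let $M$ be a connected, orientable, complete, non-compact surface with Gauss curvature $\kappa_M$. Let $V$ be locally integrable with integrable positive part, and suppose that $-\Delta+\kappa_M+V\ge0$. Then $V$ is integrable, and $M$ is conformal to a closed surface with finitely many punctures. In particular, $M$ is parabolic.
\end{theorem}

\begin{prop}\label{key}
Let $h$ be as in Lemma \ref{lemh}, let $U$ be a minimizer, and let $S=\pa U$.
\begin{enumerate}
\item In each bounded subset of $\Omega$, the points with $\tau$ sufficiently near $-\pi/2$ lie in $U$, and those with $\tau$ sufficiently near $\pi/2$ lie outside $\overline U$. The surface $S$ is non-empty and complete.
\item $S$ has finitely many components, and each of them meets $\{P>0\}$.
\item We have $\int_S|A|^2<\infty$. The function $Z=2+2W+\frac12h^2+h_\nu$ is positive on $S$, and
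\begin{equation}\label{est}
\int_S\left(|\mathring A|^2+|\n^Sv|^2+Z\right)\le2\int_SP.
\end{equation}
\end{enumerate}
\end{prop}

{\bf Proof.} The first sentence of (1) follows from Lemmas \ref{trap} and \ref{lemh}. By (B1) and the connectedness of $\Omega$, $S$ is non-empty. Also, $\sup|\tau|<\pi/2$ on every bounded subset of $S$. Since $S$ is closed in $\Omega$, it is complete by (B2). The positivity of $Z$ follows from Lemma \ref{lemh}(1).

The second variation of $\mathcal A$ with normal speed $\varphi\in\mathcal C_0^\infty(S)$ is non-negative (cf.\ \cite[Lemma 2.2]{cs}):
\begin{equation}\label{second}
\int_Su^2\Big(|\n^S\varphi|^2+\big(2\n^2v(\nu,\nu)-|A|^2-h_\nu\big)\varphi^2\Big)\ge0.
\end{equation}
We have $\Delta v=\Delta_Sv+Hv_\nu+\n^2v(\nu,\nu)$. By \eqref{equ}, $\Delta v=-(1+W-P)-|\n v|^2$. By \eqref{first}, $2v_\nu^2+2Hv_\nu=\frac12(h^2-H^2)$. Since $|A|^2-\frac12H^2=|\mathring A|^2$, these identities give
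\[
2\n^2v(\nu,\nu)-|A|^2-h_\nu=-2\Delta_Sv-2|\n^Sv|^2-|\mathring A|^2-Z+2P.
\]
Put $\varphi=\psi/u$, so that $u\n^S\varphi=\n^S\psi-\psi\n^Sv$. Integration by parts gives
\[
\int_S\big(-2\Delta_Sv-2|\n^Sv|^2\big)\psi^2=2\int_S|\n^S\psi|^2-2\int_S|\n^S\psi-\psi\n^Sv|^2.
\]
Thus \eqref{second} becomes, for all $\psi\in\mathcal C_0^\infty(S)$,
\begin{equation}\label{stab}
\int_S\Big(|\n^S\psi-\psi\n^Sv|^2+\big(|\mathring A|^2+Z\big)\psi^2\Big)\le2\int_S\big(|\n^S\psi|^2+P\psi^2\big).
\end{equation}

Let $M$ be a component of $S$. It is orientable, being two-sided in the orientable manifold $\Omega$. By the Gauss equation, $|\mathring A|^2=\frac12H^2-2\kappa_M$, so \eqref{stab} implies
\[
-\Delta_M+\kappa_M+P-\tfrac14H^2\ge0.
\]
The function $P|_S$ has compact support. By Theorem \ref{th:bc}, $M$ is compact or parabolic, and $\int_MH^2<\infty$. Hence there are $\psi_j\in\mathcal C_0^\infty(M)$ with $0\le\psi_j\le1$, equal to $1$ on compact sets exhausting $M$, such that $\int_M|\n^S\psi_j|^2\to0$. Inserting them in \eqref{stab} proves \eqref{est} with $M$ in place of $S$.

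Since $Z>0$, it follows that $M$ meets $\{P>0\}$. Only finitely many components of $S$ meet the compact support of $P$. Summing over them proves (2) and (3). \qed

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{s4}

\begin{theorem}\label{band}
Let $\Omega$ be a flat band of width $2a$ with $\sigma_0\ge\pi^2/4a^2$. Then $X$ is an isometry of $\Omega$ onto a slab or a spherical shell of width $2a$.
\end{theorem}

{\bf Proof.} Recall that $a=\pi/2$. Fix $o\in\Omega$ with $\tau(o)=0$. For large $k$, choose a non-zero $P_k\in\mathcal C_0^\infty(B_o(1/k))$ with $0\le P_k\le1/k$. Apply Lemma \ref{pos} with $P_0=0$, $P=P_k$ and $\eps=1/k$, and then Lemma \ref{lemh} and Proposition \ref{key}. We obtain $u_k$, $W_k$, $h_k$, $S_k$ and $Z_k$, where we normalize $u_k(o)=1$ and write $v_k=\log u_k$.

We first pass to a limit, taking subsequences as needed. By the Harnack inequality and interior $L^p$ estimates, the $v_k$ are locally bounded in $\mathcal C^{1,\gamma}$. So $u_k\to u=e^v$ in $\mathcal C^1_{loc}$, where
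\[
-\Delta u=u,\qquad u>0,\qquad u(o)=1.
\]
By Lemma \ref{lemh}, $h_k\to-2\tan\tau$ locally uniformly. Moreover
\[
|\n h_k|<\Lambda_k:=2+2W_k+\tfrac12h_k^2,
\]
and the $\Lambda_k$ are locally uniformly bounded. Thus (R2) applies. By \eqref{first}, the mean curvatures of the local graphs are bounded in $\mathcal C^{0,\gamma}$, so the graphs are bounded in $\mathcal C^{2,\gamma}$. Hence $S_k$ converges locally in $\mathcal C^2$ to an embedded surface which is closed in $\Omega$. This surface contains $o$, because $S_k$ meets $B_o(1/k)$. Let $\Gamma$ be its component through $o$.

The areas of the $S_k$ near $o$ are bounded, so $\int_{S_k}P_k\to0$. Since $Z_k=\Lambda_k+(h_k)_\nu$, we also have
\[
|\n^{S_k}h_k|^2\le\Lambda_k^2-(h_k)_\nu^2\le2\Lambda_kZ_k.
\]
By \eqref{est}, the tensors $\mathring A_k$ and the tangential gradients of $v_k$ and $h_k$ tend to zero locally in $L^2$. Therefore $\Gamma$ is umbilic, and $u$ and $\tau$ are constant on it. Evaluating at $o$ and using \eqref{first}, we find
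\begin{equation}\label{cauchy}
\tau=0,\qquad u=1,\qquad u_\nu=-H/2\qquad\text{on }\Gamma.
\end{equation}
The last equation shows that $\Gamma$ is smooth, and the first shows, by (B2), that it is complete. Being umbilic, $\Gamma$ is mapped by $X$ locally isometrically into a plane or a sphere. By completeness this map is a covering, and hence an isometry onto that plane or sphere.

After a rigid motion, $X(\Gamma)$ is $\{y_3=0\}$ or $\{|y|=R\}$. In these two cases put, respectively,
\[
u_*(y)=\cos y_3,\quad\Omega'=\Omega;\qquad\quad u_*(y)=\frac{R\cos(|y|-R)}{|y|},\quad\Omega'=\Omega\setminus X^{-1}(0).
\]
The set $\Omega'$ is connected, since $X^{-1}(0)$ is discrete. The function $u_*\circ X$ solves $-\Delta u=u$ on $\Omega'$ and has the Cauchy data \eqref{cauchy}. By Holmgren's uniqueness theorem and analyticity,
\[
u=u_*\circ X\quad\text{on }\Omega'.
\]

The geodesics normal to $\Gamma$ exist for $|t|<\pi/2$. In the spherical case this forces $R\ge\pi/2$. Otherwise one of them would reach a point of $X^{-1}(0)$, near which $u$ would be unbounded. Let $\Omega_*$ be the slab $\{|y_3|<\pi/2\}$, respectively the shell $\{R-\pi/2<|y|<R+\pi/2\}$. Since $u>0$ and $\Omega'$ is connected, $X(\Omega')\subset\Omega_*$. The normal geodesics define a continuous map $s:\Omega_*\to\Omega'$ with $X\circ s=\mathrm{id}$. Its image is open, because $X$ is a local homeomorphism. It is also closed in $\Omega'$, because it is the fixed point set of $s\circ X$. So $X$ is an isometry of $\Omega'$ onto $\Omega_*$.

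It remains to show that $\Omega'=\Omega$. If not, then $R=\pi/2$ and $\Omega$ is a Euclidean ball of radius $\pi$. By (B2), $|\tau|\to\pi/2$ at its boundary. That boundary is connected, so $\tau$ has one sign outside a compact set. This contradicts (B1). \qed

\medskip
{\bf Proof of Theorem \ref{main1}.} A slab of width $2a$ has $\sigma_0=\pi^2/4a^2$. So does a shell: its ground state is radial, and the substitution $f(\rho)\mapsto\rho f(\rho)$ reduces the radial problem to the Dirichlet problem on an interval of length $2a$. Every other domain has $\sigma_0<\pi^2/4a^2$, by Lemma \ref{ex} and Theorem \ref{band}. \qed

\medskip
{\bf Proof of Theorem \ref{main2}.} (1) The surface separates $\R^3$ into two components, and its signed distance function is $1$-Lipschitz. The set $\Omega_a$ is connected, and its boundary consists of the two sets where this function equals $\pm a$. They are non-empty by assumption and are at distance at least $2a$. So Theorem \ref{main1} applies. In case of equality, the unbounded set $\Omega_a$ would be a slab of width $2a$. Then $\Sigma$ would lie in the middle plane, and would be closed and open in it. This is excluded, since $\Sigma$ is not a plane.

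(2) By Lemma \ref{ess} and its proof, for $x\notin K$ the points $\tilde p(x,\pm a)$ have signed distance $\pm a$ from $\Sigma$. Thus (1) applies, and
\[
\sigma_0<\pi^2/4a^2\le\sigma_{ess}.
\]
Hence $\sigma_0$ is an isolated eigenvalue of finite multiplicity. \qed

\begin{rem}
Theorem \ref{band} also applies to the immersed layers of Lemma \ref{ex}, compact or not. In the equality case, the zeros of $\tau$ are at distance at least $a$ from the boundary, so they lie on the middle surface. Hence $\sigma_0<\pi^2/4a^2$ unless $\Sigma$ is a plane or a round sphere.
\end{rem}

\section{Proof of Theorem \ref{main3} and Further Discussions}\label{s5}

We use the following result from \cite[\S4.2]{ms}.

\begin{theorem}[M\"uller and \v{S}ver\'ak]\label{th:ms}
A connected, oriented, complete, non-compact surface immersed in $\R^3$ with $\int|A|^2<\infty$ has finitely many ends. Each has a conformal parametrization $f:\{|z|\ge1\}\to\R^3$ such that, for some integer $m\ge1$ and some $c>0$,
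\[
|f(z)|\sim c|z|^m,\qquad|\pa_1f(z)|\sim cm|z|^{m-1}\qquad(z\to\infty).
\]
\end{theorem}

\begin{lemma}\label{blow}
Let $f$ be such an end, let $R_k\to\infty$, and define $\rho_k$ by $c\rho_k^m=R_k$. There is a plane $\Pi\cong\mathbb C$ through the origin such that a subsequence of $f_k(z)=R_k^{-1}f(\rho_kz)$ converges to $z^m\in\Pi$, locally uniformly on $\mathbb C\setminus\{0\}$.
\end{lemma}

{\bf Proof.} Locally uniformly, $|f_k|\to|z|^m$ and $|\pa_1f_k|\to m|z|^{m-1}$. The integral of $|A|^2$ is scale invariant, so on each compact annulus it tends to zero. Hence $\Delta f_k$ and the gradients of the unit normals tend to zero in $L^2_{loc}$. Along a subsequence, the normals converge in $L^2_{loc}$ to a constant unit vector $\nu_0$, and $f_k$ converges locally uniformly and in $W^{1,2}_{loc}$ to a harmonic conformal immersion $f_\infty$ with $|f_\infty|=|z|^m$.

The function $\langle f_\infty,\nu_0\rangle$ is constant, and letting $z\to0$ shows that it vanishes. So $f_\infty$ is a holomorphic or antiholomorphic map into $\Pi=\nu_0^\perp$ with modulus $|z|^m$. It equals $z^m$ in suitable orthonormal coordinates on $\Pi$. \qed

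\medskip
{\bf Proof of Theorem \ref{main3}.} In both parts $\Omega$ is a flat band, by Lemmas \ref{ex} and \ref{ess}. Lemma \ref{pos} and Proposition \ref{key} give a complete surface $S=\pa U$ with finitely many components and $\int_S|A|^2<\infty$. A curve of finite length along which $\tau$ runs from $-a$ to $a$ starts in $U$ and ends outside $\overline U$. This proves (1).

For (2), we first show that each end of $\Sigma$ is covered by an end of $S$. Parametrize the ends of $S$ as in Theorem \ref{th:ms}. After shrinking them, we may assume that they lie in the set $\Omega_\infty$ of Lemma \ref{ess}. Composing with the projection $(x,t)\mapsto x$ gives proper $\mathcal C^1$ maps $F_j:\{|z|\ge1\}\to\Sigma$. Choose a compact $K'\supset K$ such that every point of $S$ over $\Sigma\setminus K'$ lies in the interior of one of these ends.

Let $E$ be one of the finitely many unbounded components of $\Sigma\setminus K'$, and let $n_j$ be the degree of $F_j$ over $E$. The normal segment over a common regular value in $E$ meets $S$ transversally. It starts in $U$ and ends outside $\overline U$, so $\sum_jn_j$ is odd. Fix $j$ with $n_j\ne0$, and write $n,F,f,m,c$ for the data of that end. Then the image of $F$ contains $E$.

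For large $\rho$, the tail $F(\{|z|>\rho\})$ avoids any given compact set. It is connected and contains all of $E$ except a relatively compact part. So it lies in $E$, and $E$ has exactly one end. Thus $\Sigma$ has finitely many ends.

Next we bound the area of $E$ from above. We have $|p\circ F-f|<a$. The differential of the projection has norm at most $(1-a\|B\|)^{-1}$, which tends to $1$ at infinity. Let $o$ be the center of $B(R)$. Integrating along rays bounds $d_\Sigma(o,F(z))$ from above, and the Euclidean distance bounds it from below. This gives
\begin{equation}\label{dist}
d_\Sigma(o,F(z))\sim|p(F(z))|\sim c|z|^m\qquad(z\to\infty).
\end{equation}
Almost every point of $E$ has at least $|n|$ preimages, so the area formula yields
\begin{equation}\label{upper}
|n|\,\Area(E\cap B(R))\le(m+o(1))\,\pi R^2.
\end{equation}

Now let $R_k\to\infty$, and pass to a subsequence as in Lemma \ref{blow}. Let $\operatorname{pr}$ be the orthogonal projection onto $\Pi$. For $0<\delta<1/3$ put
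\begin{gather*}
E^k=\{x\in E:\delta R_k<|p(x)|<R_k\},\qquad G_k=R_k^{-1}\operatorname{pr}\circ\,p,\\
T=\{w\in\Pi:2\delta<|w|<1-\delta\}.
\end{gather*}
Since $F$ covers $E$, for large $k$ the set $E^k$ is relatively compact in $E$, and $R_k^{-1}p(E^k)$ lies within distance $o(1)$ of $\Pi$. Hence $G_k(\pa E^k)$ misses $T$, and $G_k|_{E^k}$ has a degree $n'_k$ over $T$. The maps $z\mapsto G_k(F(\rho_kz))$ converge locally uniformly to $z^m$. So the restriction of $G_k\circ F$ to $F^{-1}(E^k)$ has degree $m$ over $T$ for large $k$, and therefore
\[
n\,n'_k=m.
\]

We claim that $|n'_k|\le1$. Take $R_0>\max_{K'}|p|$, and let $E'$ be the component of $E\cap\{|p|>R_0\}$ which contains a tail. It contains $E^k$ for large $k$. By \eqref{dist}, $p(E')$ is a connected, properly embedded surface in the simply connected region $\{|y|>R_0\}$, so it separates this region into two sides. For a regular value $w\in T$, the degree $n'_k$ counts with signs the crossings of $p(E')$ by the segment $\{y:\operatorname{pr}y=R_kw,\ |y|<R_k\}$. These signs alternate, which proves the claim.

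It follows that $|n'_k|=1$ and $|n|=m$. By \eqref{upper}, the upper limit of $\Area(E\cap B(R))/\pi R^2$ is at most $1$. On the other hand, $G_k(E^k)\supset T$, and $\operatorname{pr}$ does not increase area. Hence $\Area(E^k)\ge R_k^2\Area(T)$. By \eqref{dist}, $E^k\subset B((1+\delta)R_k)$ for large $k$. Since $\delta$ and the original sequence $R_k$ were arbitrary, the lower limit is at least $1$. \qed

\subsection{Further Discussions}\label{disc}
The following examples show that the remaining hypotheses are needed.

\begin{rem}
Let $\Sigma$ be a circular cylinder of radius $r<a/2$. Its inside contains no ball of radius $a$, and $\Omega_a$ is a solid cylinder of radius $a+r$. If $j_0\approx2.405$ is the first zero of the Bessel function $J_0$, then $\sigma_0=j_0^2/(a+r)^2>\pi^2/4a^2$. So Theorem \ref{main2}(1) fails without the condition on the two sides.
\end{rem}

\begin{rem}
Join two parallel planes at distance $b<2a$ by a compact neck lying between them. The resulting surface satisfies Hypotheses \ref{hyp} but not \eqref{inf}. The set $\Omega_a$ lies in a slab of width $2a+b$ and agrees with it outside a compact set. Its spectrum is therefore $[\pi^2/(2a+b)^2,\infty)$, and there is no bound state.
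\end{rem}

\begin{rem}
Applying Theorem \ref{main1} to $\Omega\times\R$ gives \eqref{sharp} for plane domains, with equality only for straight strips. In $\R^n$ with $n\ge4$ the inequality is false: the radial reduction on a spherical shell produces the positive potential $(n-1)(n-3)/4\rho^2$.
\end{rem}

Our method needs two walls to separate. It therefore says nothing about tubes of higher codimension, which are treated in \cite{hlw} under \eqref{adm}. We do not know whether that restriction can be removed there as well.

\end{document}
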